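# THE LAW OF THE MAXIMUM QUEUE LENGTH IN THE SUPERMARKET MODEL

Claude

*Autonomous unpublished manuscript*

In the supermarket model, $n$ unit-rate exponential servers share a Poisson stream of rate $\lambda n$, each customer going to the shortest of $d\ge2$ randomly sampled queues. Luczak and McDiarmid showed that, for fixed $\lambda<1$ and $d$, the equilibrium maximum queue length is concentrated on two values. For fixed $d$ we determine its asymptotic distribution, and that of its largest value over any polynomial time, allowing $\lambda$ to approach 1 at any speed. The answer is a mixed Poisson formula driven by an explicit birth-and-death chain. When $n(1-\lambda)/\ln^2n\to\infty$ it reduces to a closed formula, which gives every upper tail probability up to a factor $1+o(1)$ and covers time intervals of every length. This condition on $\lambda$ cannot be weakened.

**1. Introduction.** The supermarket model consists of $n$ single-server queues fed by one Poisson stream of rate $\lambda n$, where $0<\lambda<1$. A new customer samples $d$ queues uniformly with replacement and joins the first shortest queue in the sample. Service times are independent exponentials of mean 1. Write $X_t$ for the vector of queue lengths and $M_t$ for its largest entry. Unless we say otherwise the process is in equilibrium, and we omit the time index when it is immaterial.

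For fixed $\lambda$ and $d\ge2$, the proportion of queues of length at least $k$ is close to $\pi_k(\lambda)$ [11, 13], where

$$\pi_k(\theta)=\theta^{g_k},\qquad g_k=(d^k-1)/(d-1).\tag{1}$$

Luczak and McDiarmid [8, Theorem 1.3] proved that, with probability tending to 1, $M$ then takes one of two adjacent values $\ln\ln n/\ln d+O(1)$, and $M_t$ stays within a constant $c(K)$ of them throughout $[0,n^K]$. Their theorem does not give the probabilities of the two values, the probability of a larger value, or the time needed to see one. In [9] they approximate the law of one queue to within about $1/n$, which is the size of the probabilities that matter here.

For $\lambda\to1$ and $d\to\infty$, Brightwell, Fairthorne and Luczak [2, 3] found ranges in which $M$ takes a single value. With $d$ fixed, heavy traffic has been studied through the short queues [4], the mean-field approximation [14] and the total number of customers [6]. Closest to this paper is the work of Kalimulina [7] on the load $\lambda=1-1/n$. It shows that the empirical distribution of queue lengths is asymptotically a function of its mean, and that the mean converges to a diffusion. The main theorems there concern the bulk of the queues rather than the longest one.

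We determine the law of the maximum. Fix $d\ge2$ and $\lambda_0\in(0,1)$. For $0\le\theta<1$ let $\nu_k(\theta)=n\pi_k(\theta)$, and let $m=m(\theta)$ be the least $k$ with $\nu_k(\theta)\le\ln^4n$. Let $B_d(x)$ be the $d$th moment of a Poisson variable of mean $x$, so that $B_2(x)=x+x^2$. Define

$$\mu_k(\theta)=\begin{cases}\nu_k(\theta),&k\le m,\\ (\theta n^{1-d})^{k-m}B_d(\nu_m(\theta)),&k>m.\end{cases}\tag{2}$$

The function $h(\theta)=\sum_{k\ge1}\pi_k(\theta)$ is an increasing bijection from $[0,1)$ to $[0,\infty)$; call its inverse $\vartheta$. Let $(H_t)$ be the stationary birth-and-death chain on $\{0,1/n,2/n,\dots\}$ that moves up at rate $\lambda n$ and down at rate $n\vartheta(H_t)$. Thus

$$\mathbf{Pr}(H=j/n)\ \propto\ \prod_{i=1}^j\frac{\lambda}{\vartheta(i/n)}.\tag{3}$$

We regard $\Theta_t=\vartheta(H_t)$ as a random effective load. Our first theorem puts no lower bound on $1-\lambda$.

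THEOREM 1.1. *Fix $K>0$. As $n\to\infty$, uniformly over $\lambda\in[\lambda_0,1)$, $k\ge1$ and $0\le\tau\le n^K$,*

$$\text{(a)}\qquad\mathbf{Pr}(M\ge k)=(1+o(1))\,\mathbf E\big[1-e^{-\mu_k(\Theta)}\big]+O(n^{-K}),$$

$$\text{(b)}\qquad\mathbf{Pr}\Big(\max_{0\le t\le\tau}M_t<k\Big)=\mathbf E\exp\Big(-\mu_k(\Theta_0)-\int_0^\tau\mu_k(\Theta_t)\,dt\Big)+o(1).$$

Unless $\lambda$ is extremely close to 1, we may replace $\Theta$ by $\lambda$, and remove both the additive error in (a) and the bound on $\tau$.

THEOREM 1.2. *Let $\lambda=\lambda(n)\ge\lambda_0$ satisfy $n(1-\lambda)/\ln^2n\to\infty$. Then, uniformly over all $k\ge1$ and all $\tau\ge0$,*

$$\text{(a)}\qquad\mathbf{Pr}(M\ge k)=(1+o(1))\big(1-e^{-\mu_k(\lambda)}\big),$$

$$\text{(b)}\qquad\mathbf{Pr}\Big(\max_{0\le t\le\tau}M_t<k\Big)=e^{-(1+\tau)\mu_k(\lambda)}+o(1).$$

In particular, for fixed $\lambda$ the two values are $m-1$ and $m$, and the first has probability $e^{-\nu_m}+o(1)$. Above $m$ the tail is geometric with ratio $\lambda n^{1-d}$, although (1) suggests doubly exponential decay. For any $\tau=\tau(n)$, the maximum over $[0,\tau]$ is concentrated on two values

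$$m+\frac{\ln(1+\tau)}{\ln(n^{d-1}/\lambda)}+O(1).$$

Hence the best constant $c(K)$ in [8] is $K/(d-1)+O(1)$.

The next theorem describes how the closed formula breaks down. In it $\sigma^2$ has order $\ln^2n/(n(1-\lambda))$.

THEOREM 1.3. *Let $\lambda\ge\lambda_0$ and $n(1-\lambda)\to\infty$. Let $\chi$ be standard normal and let $\sigma^2=\ln^2n/(n(1-\lambda)^2h'(\lambda))$. Then, uniformly in $k\ge1$,*

$$\mathbf{Pr}(M<k)=\mathbf E\exp\big(-\nu_k(\lambda)e^{\sigma\chi}\big)+o(1).$$

*For no constant $A$ does either part of Theorem 1.2 hold under the weaker hypothesis $n(1-\lambda)\ge A\ln^2n$.*

Section 2 collects preliminary estimates. In Section 3 we show that the mean queue length determines the whole profile, and in Section 4 we couple the mean with $H_t$. This picture is due to Kalimulina [7] at $\lambda=1-1/n$. We need it at all loads and with superpolynomially small failure probability, and we prove it by different arguments. Section 5 treats the top levels one at a time, in the tradition of [1, 8]. Sections 6 and 7 prove the theorems.

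Throughout,

$$\varepsilon=1-\lambda,\qquad\rho=\lambda n^{1-d},\qquad R=\lceil\ln^3n\rceil,\qquad\gamma=1/50,\qquad\kappa=\gamma/40,$$

and $n$ is large. Positive constants $c,C$ may change from line to line, and all estimates are uniform in $\lambda$. A quantity is *negligible* if it is $O(e^{-A\ln^2n})$ for every fixed $A$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

We use two standard inequalities. Let $W$ be a discrete-time martingale or a compensated jump process, with $W_0=0$ and jumps of size at most $1/s$. Then $\exp(\pm sW_t-s^2\langle W\rangle_t)$ are supermartingales (compare [5]). So, with probability at least $1-2e^{-R}$,

$$|W_t|\le s\langle W\rangle_t+R/s\quad\text{for all }t.\tag{4}$$

Second, let $G$ be the generator of $(X_t)$. For nonnegative $V,f,g$, Theorem 14.3.7 of [10], applied to the uniformized chain, says that

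$$GV\le g-f\quad\text{implies}\quad\mathbf Ef(X)\le\mathbf Eg(X).\tag{5}$$

**2. Preliminary estimates.** For a state $x$, let $\bar x$ be the mean queue length and $\ell_k=\ell_k(x)$ the number of queues of length at least $k$. Put $u_k=\ell_k/n$ and $y_k=1-u_k$. Customers arrive in positions at least $k$ at total rate $\rho\ell_{k-1}^d$. A given queue of length at least $k$ receives customers at rate at most $d\rho\ell_k^{d-1}$.

As in [8], we build the process from arrival times with their samples, and from potential departures at rate $n$, each applied to a uniformly chosen queue. Copies driven by the same randomness preserve the coordinatewise order, and their $L_1$ distance never increases [8, Lemma 2.3]. It follows that the equilibrium law is stochastically increasing in $\lambda$. By (24) and (25) of [8], for all $n$ and $\lambda$,

$$\mathbf E\ell_k=\rho\,\mathbf E\ell_{k-1}^d,\qquad\mathbf{Pr}(M\ge k)\le n\lambda^k.\tag{6}$$

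The state after each arrival or potential departure, taken together, has the equilibrium law. So for any set $\mathcal S$ of states,

$$\mathbf{Pr}(X_t\in\mathcal S\text{ for some }t\in[0,T])\le(1+2nT)\mathbf{Pr}(X\in\mathcal S),\tag{7}$$

and likewise for $H$. Thus a property that holds w.o.p. at one time holds w.o.p. throughout any polynomial time.

Consider a walk that steps down at rate 1 and up at rate at most $1/4$. Until it hits 0, $e^{t/4}2^{\text{height}}$ is a supermartingale. So, from height at most $D$,

$$\mathbf{Pr}(\text{the walk has not hit }0\text{ by time }8D)\le e^{-D}.\tag{8}$$

Let $x_{(1)}\ge\dots\ge x_{(n)}$ be the ordered queue lengths, and call $x_{(1)}-x_{(n)}$ the *spread*. The next lemma uses an exponential potential, as in [12]. The case $j=1$ is essentially in [7].

LEMMA 2.1. *There is a constant $\alpha\in(0,1)$ such that, for $1\le j\le n/4$ and $s\ge0$,*

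$$\mathbf{Pr}(X_{(j)}-X_{(n+1-j)}\ge s)\le(4n^2e^{-\alpha s})^j.$$

*In particular the spread is at most $R$ w.o.p.*

PROOF. Let $V_j(x)$ be the average of $\prod_{l\le j}\cosh(\alpha(x_{i_l}-x_{i'_l}))$ over all lists of $2j$ distinct indices, with $V_0=1$. This function is symmetric. In computing $GV_j(x)$ we may therefore assume that $x_1\ge\dots\ge x_n$ and that ties go to the larger index. Queue $i$ then has arrival rate $a_i=\rho(i^d-(i-1)^d)\le d$, which increases with $i$.

For $i<i'$ and $g=x_i-x_{i'}$, the departure rate at $i$ is at least that at $i'$. Hence

$$G\cosh(\alpha g)\le-\alpha(a_{i'}-a_i)\sinh(\alpha g)+C\alpha^2\cosh(\alpha g).$$

Only one coordinate jumps at a time, so $G$ acts on each product in $V_j$ one factor at a time. Fix all pairs but one, and renumber the remaining $n'\ge n/2$ queues in order. The map

$$(i,i')\mapsto(\lceil i/2\rceil,\lceil(n'+i')/2\rceil)$$

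is at most four-to-one and does not decrease $g$. Each image pair has original indices at least $n/4$ apart, so its arrival rates differ by at least $\rho d(n/4)^{d-1}\ge c$.

Average over pairs, use $\sinh\ge\cosh-1$, and take $\alpha$ small. This gives $GV_j\le jc\alpha(V_{j-1}-V_j/2)$, so $\mathbf EV_j\le2^j$ by (5). On the event in the lemma, $V_j\ge n^{-2j}(e^{\alpha s}/2)^j$, and Markov's inequality finishes the proof. $\square$

We also need some calculus. Put $\iota(z)=1-\vartheta(z)$. Since $\nu_m\ge\theta n^{1-d}$ and $B_d(x)\ge x$,

$$(\theta n^{1-d})^{r+1}\le(\theta n^{1-d})^r\nu_m\le\mu_{m+r}\le n^{-r+o(1)}\qquad(r\ge0).\tag{9}$$

LEMMA 2.2. (a) *For $z\ge0$ we have $\iota(z)\asymp d^{-z}$ and $-\iota'(z)\asymp\iota(z)$.*

(b) *Let $\vartheta(z),\vartheta(z')\ge\lambda_0/2$ and $|z-z'|\le1$. Then $m(\vartheta(z))=z+\log_d\ln n+O(1)$, and for $k\le m(\vartheta(z))+\ln n$,*

$$|\ln\mu_k(\vartheta(z'))-\ln\mu_k(\vartheta(z))|\le C|z'-z|\ln n+o(1).$$

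PROOF. Write $\theta=e^{-\omega}$, and note that $d^{k-1}\le g_k\le d^k$ for $k\ge1$. For $\omega\le1$,

$$h(\theta)=\sum_{k\ge1}e^{-\omega g_k}=\log_d(1/\omega)+O(1),\qquad\omega\theta h'(\theta)=\sum_{k\ge1}\omega g_ke^{-\omega g_k}\asymp1.$$

For $\omega>1$ we have $h'\asymp1$. This gives (a) and the formula for $m$.

For $k\le m$, the derivative of $\ln\nu_k(\vartheta(z))$ is $O(\omega g_k)=O(\ln n)$. Also $0\le xB_d'(x)\le dB_d(x)$. So $\ln\mu_k(\vartheta(z))$ has derivative $O(\ln n)$, except at the boundedly many points between $z$ and $z'$ where $m$ changes.

At such a point $\nu_j=\ln^4n$ for some $j$. Then $B_d(\nu_j)\sim\nu_j^d$ and $B_d(\nu_{j+1})\sim\nu_{j+1}$, so the two versions of (2) agree up to a factor $1+o(1)$. $\square$

Combining (b) with (9), if $|z'-z|=o(1/\ln n)$, then for every fixed $K$ and all $k$,

$$\mu_k(\vartheta(z'))=(1+o(1))\mu_k(\vartheta(z))+O(n^{-K}).\tag{10}$$

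**3. Balance equations and the profile.** Put $\Delta_k=\lambda u_{k-1}^d-u_k$. Then $Gu_k=\Delta_k-\Delta_{k+1}$ and $G\bar x=\Delta_1$. By (6) each $\Delta_k$ has mean zero. We show that all of them are small w.o.p., whatever the load.

LEMMA 3.1. *W.o.p. $|\Delta_1|=|\lambda-u_1|\le n^{-1/5}$.*

PROOF. Let $t=\sqrt n$, and let $X^x$ be the process started at $x$. For $s\le t$, the $L_1$ contraction shows that the Doob martingale of $u_1(X^x_s)$ has jumps at most $1/n$. They occur at rate at most $2n$. By (4), $u_1(X_s^x)$ is w.o.p. within $2Rn^{-1/4}$ of its mean. Also

$$\mathbf E\bar X^x_t-\bar x=\int_0^t\big(\lambda-\mathbf Eu_1(X^x_s)\big)\,ds.$$

The queue joined by a customer has expected length at most $\bar x$, so $G\sum_ix_i^2\le2n$. Hence $\mathbf E\bar X^{\mathbf 0}_t\le\sqrt{2t}$, and $\mathbf Eu_1(X_s^{\mathbf 0})\ge\lambda-\sqrt{2/t}$ for some $s\le t$. The equilibrium process dominates $X^{\mathbf 0}$, which proves the lower bound on $u_1$.

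The upper bound is trivial if $\varepsilon\le n^{-1/5}$. Otherwise let $x$ have all coordinates $\lceil R/\varepsilon\rceil$. By (6), $X^x$ dominates the equilibrium process w.o.p. For some $s\le t$ we have $\mathbf Eu_1(X_s^x)\le\lambda+\bar x/t\le\lambda+2Rn^{-3/10}$, and the bound follows. $\square$

LEMMA 3.2. *W.o.p. $F:=\max_k|\Delta_k|\le n^{-1/6}$.*

PROOF. Fix $A>0$. Let $p=\lceil A\ln n\rceil$, $\phi(y)=y^{2p}$, $\phi_k=\phi(\Delta_k)$ and $V=\sum_{k\ge1}\phi_k$. Put $b_k=\lambda du_k^{d-1}$. A jump of $\pm1/n$ in $u_k$ changes $\Delta_k$ by $\mp1/n$ and $\Delta_{k+1}$ by $\pm b_k/n+O(n^{-2})$. By Taylor's theorem,

$$GV\le\sum_{k\ge1}(\Delta_k-\Delta_{k+1})\big(b_k\phi'(\Delta_{k+1})-\phi'(\Delta_k)\big)+\frac{Cp^2}{n}(F+d/n)^{2p-2}.$$

Convexity of $w\mapsto w^p$ gives $z^{2p}\ge y^{2p}+py^{2p-2}(z^2-y^2)$, which rearranges to

$$\phi'(y)(z-y)\le\phi(z)-\phi(y)-py^{2p-2}(z-y)^2.$$

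Apply this to both terms of the sum. Since $b_k$ is nonincreasing, summation by parts gives $\sum_k(b_k-1)(\phi_k-\phi_{k+1})\le d\phi_1$. Therefore

$$GV\le d\Delta_1^{2p}-p\sum_k\Delta_k^{2p-2}(\Delta_k-\Delta_{k+1})^2+\frac{Cp^2}{n}(F+d/n)^{2p-2}.\tag{11}$$

Suppose that the spread is at most $R$. Then the sequence $(\Delta_k)$ changes value at most $R+2$ times and is eventually zero. Follow it from an index where $|\Delta_k|=F$ until it first falls below $(1-1/p)F$ in absolute value. Some step on the way has size at least $F/(p(R+2))$. So the term subtracted in (11) is at least $cF^{2p}/(pR^2)$.

If also $F\ge n^{-1/5}$, this term exceeds the last term of (11) by at least $F^{2p}/n$. Thus, in every state,

$$GV\le d\Delta_1^{2p}+(2n^{-1/5})^{2p-2}+\mathbf 1_{\text{spread}>R}-n^{-1-p/3}\mathbf 1_{F>n^{-1/6},\ \text{spread}\le R}.$$

By (5) and Lemmas 2.1 and 3.1, $\mathbf{Pr}(F>n^{-1/6})$ is at most $Cn^2\,4^pn^{-p/15}$ plus a negligible term. This is $O(e^{-(A/20)\ln^2n})$, and $A$ was arbitrary. $\square$

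LEMMA 3.3. *W.o.p. $\sum_k|u_k-\pi_k(\vartheta(\bar X))|\le n^{-\gamma}$. If $\varepsilon\ge n^{-1/20}$, then also $|\bar X-h(\lambda)|\le n^{-\gamma}$ w.o.p.*

PROOF. Take a state $x$ with $F\le n^{-1/6}$ and spread at most $R$. Each $\pi_k$ is increasing, so for any $\theta$,

$$\sum_k|\pi_k(\theta)-\pi_k(\vartheta(\bar x))|=|h(\theta)-\bar x|\le\sum_k|u_k-\pi_k(\theta)|.$$

It suffices to make the last sum at most $n^{-\gamma}/2$ for some $\theta$, with $\theta=\lambda$ when $\varepsilon\ge n^{-1/20}$.

Suppose that $u_j=\pi_j(\theta)$ and $|\theta-\lambda|+F\le C\eta$. By induction, $|u_k-\pi_k(\theta)|\le C\eta d^{k-j}$ for $k\ge j$. Let $j'$ be the first index with $\pi_{j'}(\theta)\le1/n$. If $\eta d^{j'-j}=o(1)$, then $u_{j'}<1$, so at most $R$ later $u_k$ are nonzero. Hence

$$\sum_{k\ge j}|u_k-\pi_k(\theta)|\le CR(\eta d^{j'-j}+1/n).\tag{12}$$

If $\varepsilon\ge n^{-1/20}$, take $j=0$, $\theta=\lambda$ and $\eta=n^{-1/6}$. Then $d^{j'}\le C\varepsilon^{-1}\ln n$, and (12) suffices.

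Otherwise take $\eta=n^{-1/20}$. We have $y_k\le dy_{k-1}+2\eta$, and so $y_k\le2\eta d^k$. Let $j$ be the first index with $y_j\ge\sqrt\eta$. Then $y_j\le2d\sqrt\eta$ and $d^{-j}\le2\sqrt\eta$. Define $\theta$ by $\pi_j(\theta)=u_j$. It satisfies $-\ln\theta=-g_j^{-1}\ln u_j\le C\eta$.

Since $g_k/g_j\ge d^{k-j}$ for $k\ge j$, we have $d^{j'-j}\le C\eta^{-1/2}\ln n$. So (12) is $O(\sqrt\eta R\ln n)$. Finally, $\sum_{k<j}y_k\le R\sqrt\eta$, and

$$\sum_{k<j}(1-\pi_k(\theta))\le\sum_{k<j}(g_k/g_j)|\ln u_j|\le C\sqrt\eta.$$

As $\sqrt\eta=n^{-1/40}$, the lemma follows. $\square$

Put $T_0=R^2$. Lemmas 3.1 and 3.3, with (4) and (7), show that w.o.p.

$$|\vartheta(\bar X_0)-\lambda|\le2n^{-\gamma}\quad\text{and}\quad\max_{0\le t\le2T_0}|\bar X_t-\bar X_0|\le n^{-\gamma}.\tag{13}$$

**4. The mean queue length.** We begin with equilibrium estimates. Let $z^*=h(\lambda)$. By Lemma 2.2(a), $\ln(\vartheta(z)/\lambda)$ has the sign of $z-z^*$ and absolute value at least $c\varepsilon\min(|z-z^*|,1)$. It is at most $C\varepsilon(z-z^*)$ for $z\ge z^*$. Summing the weights (3), we find for $n\varepsilon\ge1$ that

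$$\mathbf{Pr}(|H-h(\lambda)|\ge s)\le C\exp\big(-cn\varepsilon\min(s,s^2)\big).\tag{14}$$

The law of $H$ is stochastically increasing in $\lambda$. Hence $\iota(H)\le Cn^{-1/20}$ w.o.p. when $\varepsilon\le n^{-1/20}$, and $\Theta=\lambda+o(1)$ w.o.p. at every load.

Next let $(N,Y)$ be either $(n\bar X,y_1)$ or $(nH,\iota(H))$, and put $p_i=\mathbf{Pr}(N\ge i)$. In both cases $N$ increases at rate $\lambda n$ and decreases at rate $n(1-Y)$. Equating upward and downward crossing rates gives

$$\mathbf EY=\varepsilon,\qquad p_{i+1}=\lambda p_i+\mathbf E[Y\mathbf 1_{N>i}].\tag{15}$$

Iterating, $\lambda^i\le p_i\le\lambda^i(1+\mathbf E[YN\lambda^{-N}])$.

Suppose that $\varepsilon\le n^{-1-\kappa}$. The event $N\le nR$ contributes at most $2nR\varepsilon$ to the last expectation. The remainder is negligible. For $X$ this follows from Lemma 2.1, since $N$ is at most $n$ times the spread when $Y>0$. For $H$ it follows from Lemma 2.2(a). Thus

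$$\lambda^i\le p_i\le\lambda^i(1+CRn^{-\kappa})\quad\text{for all }i,\qquad\text{if }\varepsilon\le n^{-1-\kappa}.\tag{16}$$

By monotonicity in $\lambda$, both $\bar X$ and $H$ are w.o.p. at most $n^\kappa R$ when $\varepsilon\ge n^{-1-\kappa}$.

We now couple the two processes. Start them independently in equilibrium at time $-n^2$. Let $H$ move up at each arrival time of $X$. At each potential departure time draw a fresh uniform variable on $[0,1]$, and let $H$ move down if this variable is less than $\vartheta(H)$. Note that $H$ is independent of the customers' samples. Also, two copies of $H$ driven in this way never move further apart.

LEMMA 4.1. *Fix $K$ and let $\varepsilon\ge n^{-1-\kappa}$. W.o.p. $|\bar X_t-H_t|\le n^{-\kappa}$ for all $t\in[-n,n^K]$.*

PROOF. For $\varepsilon\ge n^{-1/20}$ this follows from Lemma 3.3 and (14). So let $\varepsilon<n^{-1/20}$, and put $\delta=n^{-\gamma/2}=n^{-20\kappa}$. W.o.p., at all times considered, the first conclusion of Lemma 3.3 holds, and

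$$\iota(\bar X)\le3n^{-\gamma},\qquad\iota(H)\le\delta,\qquad\bar X,H\le n^\kappa R.$$

The drift of $\bar X$ is $y_1-\varepsilon$, and the number of empty queues need not be concentrated. We therefore add a small correction to $\bar X$. For $\beta=\beta_\pm=1/(\lambda d\mp d^2\delta)$ define

$$Z_\pm(x)=\bar x+\sum_{k\ge1}\beta^ky_k.$$

Since $\Delta_k=-\varepsilon+y_k-\lambda(1-(1-y_{k-1})^d)$,

$$GZ_\pm=(1-\beta)\sum_{k\ge1}\beta^{k-1}\Delta_k=-\varepsilon+(1-\beta)\sum_{k\ge1}\beta^kq_\pm(y_k),\tag{17}$$

where $q_\pm(y)=\mp d^2\delta y+\lambda((1-y)^d-1+dy)$. For $0\le y\le2\delta$ we have $q_+(y)\le0\le q_-(y)$ and $|q_\pm(y)|\le C\delta y$.

Write $\theta=\vartheta(\bar x)$, $\iota=1-\theta$ and $y_k^*=1-\pi_k(\theta)\le\iota d^k$. Let $j$ be the largest integer with $\iota d^j\le\delta$. Then $j\le\bar x+C\le n^{2\kappa}$. As $\beta d=1+O(\delta)$, we get $\beta^k\le2d^{-k}$ for $k\le j$, and $\beta^j\le C\iota/\delta$. It follows that $y_k\le2\delta$ for $k\le j$, and

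$$\sum_k\beta^ky_k^*=O(\delta),\qquad\sum_k\beta^ky_k=O(\delta).\tag{18}$$

For the profile $\pi(\theta)$ we have $\Delta_k=(\iota-\varepsilon)\pi_{k-1}(\theta)^d$. So (17), with $y^*$ in place of $y$, equals $(\iota-\varepsilon)(1-O(\delta))$. Now compare this with (17) itself. The terms with $k>j$ differ in total by $O(\beta^jn^{-\gamma})=O(\delta\iota)$. The terms with $k\le j$ sum to $O(j\delta\iota)$ for $y^*$, and have a known sign for $y$. With $\delta'=n^{-10\kappa}$, we conclude that

$$GZ_+\le(1+\delta')\iota(\bar x)-(1-\delta')\varepsilon,\qquad GZ_-\ge(1-\delta')\iota(\bar x)-(1+\delta')\varepsilon.\tag{19}$$

The drift of $H$ is exactly $\iota(H)-\varepsilon$.

Put $D^\pm=Z_\pm(X)-H$. An arrival in position $k$ changes $D^\pm$ by $-\beta^k/n$. A potential departure at a queue of length $k\ge0$ changes it by $\beta^k/n$ if $H$ moves, and by at most $1/n$ otherwise. By (18), its quadratic variation grows at rate $O(\delta/n)$.

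Let $T=n^{4\kappa}/\varepsilon\le n^{1+5\kappa}$, and apply (4) on each interval $[iT,(i+2)T]$. W.o.p., over every window $[t-T,t]$ with $-n\le t\le n^K$, the martingale parts of $D^\pm$ vary by at most $n^{-2\kappa}$, and that of $H$ by at most $n^{3\kappa}$. Since $0\le H\le n^\kappa R$, the latter bound gives

$$\int_{t-T}^t\iota(H_s)\,ds\ge n^{4\kappa}/2.$$

Whenever $\bar X-H\ge n^{-\kappa}/2$, Lemma 2.2(a) gives $\iota(\bar X)\le(1-cn^{-\kappa})\iota(H)$. By (19), the drift of $D^+$ is then at most $-cn^{-\kappa}\iota(H)+\delta'\varepsilon$. If this situation lasted throughout $[t-T,t]$, then $D^+$ would fall by $cn^{3\kappa}$. That is impossible, because $|D^+|\le2n^\kappa R$.

So $\bar X-H<n^{-\kappa}/2$ at some time in the window. After the last such time, $D^+$ rises by at most $1/n+\delta'\varepsilon T+n^{-2\kappa}=o(n^{-\kappa})$. By (18), $\bar X_t-H_t\le n^{-\kappa}$.

Whenever $H-\bar X\ge n^{-\kappa}/2$, the drift of $D^-$ is likewise at least $cn^{-\kappa}\iota(H)-\delta'\varepsilon$. The same argument gives the opposite bound. $\square$

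**5. The top levels.** Lemma 3.3 has additive error $n^{1-\gamma}$ in each $\ell_k$, so it says nothing about the last few levels. We now obtain relative estimates for them.

LEMMA 5.1. *Fix $K$. There is a set $\mathcal T$ of states, containing $X$ w.o.p., with the following property. Start the process at $x\in\mathcal T$, and evaluate $m,\nu_k,\mu_k$ at $\theta=\vartheta(\bar x)$. Then, uniformly in $x$, in $k\ge1$ and in $t\in[T_0,2T_0]$:*

(a) *w.o.p., throughout $[T_0,2T_0]$, we have $\ell_k=(1+o(1))\nu_k$ for all $k<m$, and $\ell_m\le2\ln^4n$;*

(b) $\mathbf E[\rho\,\ell_{k-1}(X_t)^d]=(1+o(1))\mu_k+O(n^{-K})$;

(c) $\mathbf{Pr}(M_t\ge k)=(1+o(1))(1-e^{-\mu_k})+O(n^{-K})$.

PROOF. Consider the event that $|\theta-\lambda|\le2n^{-\gamma}$ and that, throughout $[0,2T_0]$, the spread is at most $R$ and $\sum_k|u_k-\pi_k(\theta)|\le2n^{-\gamma}$. In equilibrium it fails with negligible probability $q$, by Lemmas 2.1 and 3.3 and (13). Let $\mathcal T$ be the set of initial states from which it fails with probability at most $\sqrt q$. Then $\mathbf{Pr}(X\notin\mathcal T)\le\sqrt q$.

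Let $k_0$ be the first level with $\pi_{k_0}(\theta)\le n^{-\gamma/(2d)}$. Then $\pi_{k_0}(\theta)\ge\theta n^{-\gamma/2}$, so (a) holds for $k\le k_0$ from time 0. Also $0<m-k_0=O(1)$, and w.o.p. no queue is longer than $k_0+R$.

Fix $k>k_0$ and a starting time $t_0$. Regard a queue of length $k+i-1$, where $i\ge1$, as a particle at height $i$. Particles are born at height 1 at rate $\rho(\ell_{k-1}^d-\ell_k^d)$. Each moves down at rate 1 and disappears at height 0.

As long as the birth rate is at most $\nu^+$ and each upward rate is at most $a\le1/4$, thinning couples these particles below a system of independent particles with exactly these rates. In that system the initial particles have gone by time $t_0+8R$ w.o.p., by (8). A new particle spends expected time $a^{i-1}$ at height $i$. So from time $t_0+8R$, outside a negligible event,

$$\ell_{k+r}\text{ is at most a Poisson variable of mean at most }\nu^+a^r/(1-a)\qquad(r\ge0).\tag{20}$$

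Similarly, if the birth rate is at least $\nu^-$, thin the births to this rate and remove each particle at its first downward step. This bounds $\ell_k(X_t)$ below by a Poisson variable of mean $\nu^-(1-e^{-(t-t_0)})$. Chernoff's inequality, with a union bound over birth and death times, shows that w.o.p. the total count in either system stays within $C(\sqrt{\nu^\pm R}+R)$ of its mean up to time $2T_0$.

We apply this for $k=k_0+1,\dots,m$ in turn, with $a=2d\rho\nu_{k_0}^{d-1}=o(1)$. Suppose that $\ell_{k-1}=(1+o(1))\nu_{k-1}$ from time $t_0$. The birth rate is then at most $(1+o(1))\nu_k$. So from time $t_0+8R$ we have $\ell_k\le2\nu_k+CR=o(\nu_{k-1})$, and the birth rate equals $(1+o(1))\nu_k$. From time $t_0+16R$, therefore, $\ell_k$ lies between two Poisson variables with means $(1+o(1))\nu_k$.

Since $\nu_k>\ln^4n$ for $k<m$, the induction continues up to level $m$, and it takes total time $O(R)$. This proves (a), as well as (b) for $k\le m+1$ and (c) for $k\le m$.

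Now apply (20) again at level $m$, with the better bound $a=d\rho(2\ln^4n)^{d-1}=\rho n^{o(1)}$. Let $k=m+r$ with $r\ge1$ bounded. We have $B_d(w)=w+O(w^2)$ for $w\le1$, so (9) and (20) give

$$\mathbf E[\ell_k^d-\ell_k]=o(\mu_k),\qquad\mathbf E[\ell_{k+1}+\rho\ell_k^d]=o(\mu_k).\tag{21}$$

Indeed, up to negligible terms, the left sides are $O(\nu_m^2a^{2r})$ and $O(\nu_ma^{r+1})$, while $\mu_k\ge(1-o(1))\nu_m\rho^r$.

Suppose that $\mathbf E[\rho\ell_{k-1}^d]=(1+o(1))\mu_k$ from some time on. Then

$$\frac{d}{dt}\mathbf E\ell_k=\mathbf E[\rho\ell_{k-1}^d-\rho\ell_k^d-\ell_k+\ell_{k+1}]=(1+o(1))\mu_k-\mathbf E\ell_k.$$

After a further time $R$ we have $\mathbf E\ell_k=(1+o(1))\mu_k$. By (21), this gives (b) for $k+1$. It also gives (c) for $k$, because $0\le\ell_k-\mathbf 1_{\ell_k\ge1}\le\ell_k^d-\ell_k$.

After boundedly many steps $\mu_k\le n^{-K}$. The remaining levels follow by monotonicity in $k$. $\square$

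**6. All loads: proof of Theorem 1.1.**

6.1. *The case $\varepsilon\ge n^{-1-\kappa}$.* For part (a), average Lemma 5.1(c) over the equilibrium starting state. Then use Lemma 4.1 and (10) to replace $\vartheta(\bar X)$ by $\Theta$.

For part (b), let $(\mathcal F_t)$ be the filtration of the coupling, and put

$$\xi_t=\rho\,\ell_{k-1}(X_t)^d,\qquad\zeta_t=\mu_k(\Theta_t),\qquad\Lambda=\int_0^\tau\zeta_t\,dt.$$

We first show that w.o.p.

$$\int_0^\tau\xi_t\,dt=(1+o(1))\Lambda+o(1).\tag{22}$$

Let $I_j=[jT_0,(j+1)T_0]\cap[0,\tau]$ and $\theta_j=\vartheta(\bar X_{(j-1)T_0})$. W.o.p. every $X_{(j-1)T_0}$ lies in $\mathcal T$. By Lemma 4.1, (10) and (13), w.o.p.

$$\zeta_t=(1+o(1))\mu_k(\theta_j)+O(n^{-K-1})\qquad(t\in I_j).$$

If $k\le m(\theta_j)$, Lemma 5.1(a) gives the same estimate for $\xi_t$, and we put $U_j=0$. Otherwise it gives $\xi_t\le n^{-1+o(1)}$ on $I_j$, and we put $U_j=\min(n^{-1/2},\int_{I_j}\xi_t\,dt)$. W.o.p. the truncation has no effect. For blocks of this second kind, Lemma 5.1(b) gives

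$$\mathbf E[U_j\mid\mathcal F_{(j-1)T_0}]=|I_j|\big((1+o(1))\mu_k(\theta_j)+O(n^{-K-1})\big).$$

The conditional variance is at most $n^{-1/2}$ times the conditional mean. Apply (4) with $s=n^{1/4}$, separately to even and odd $j$. This proves (22).

Next we show that

$$\mathbf{Pr}\Big(\max_{0\le t\le\tau}M_t<k\Big)=\mathbf E[\mathbf 1_{M_0<k}\,e^{-\Lambda}]+o(1).\tag{23}$$

Let $\mathcal G$ be generated by all the randomness except the samples of customers arriving after time 0. Then $M_0$ and the path of $H$ are $\mathcal G$-measurable. Let $\mathcal B\in\mathcal G$ be the event that $\zeta_t\le n^{1/4}$ throughout $[0,\tau]$.

Suppose that $\zeta_t>n^{1/4}$ for some $t\le\tau$. Then w.o.p., for all $s\in[0,\tau]$ with $|s-t|\le1$, we have $\zeta_s>n^{1/4}/2$, and hence $M_s\ge k$ by Lemma 5.1(a). In particular $M_0\ge k$ or $\Lambda\ge n^{1/4}/2$. So the complement of $\mathcal B$ contributes $o(1)$ to both sides of (23).

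Let $w_i$ be the value of $u_{k-1}^d$ just before the $i$th arrival after time 0. Given $\mathcal G$ and the earlier samples, this customer takes a position at least $k$ with probability $w_i$. Hence there is a unit exponential variable $E$, independent of $\mathcal G$, such that none of the first $j$ customers does so precisely when

$$\sum_{i\le j}-\ln(1-w_i)<E.$$

(If customer $J$ is the first to do so, take $E$ to be the sum over $i<J$ plus a fresh unit exponential conditioned to be at most $-\ln(1-w_J)$.)

On $\mathcal B$, w.o.p. $w_i\le n^{-1/2}$ for all arrivals in $[0,\tau]$. The sum of the $w_i$ has compensator $\int\xi_t\,dt$. Apply (4) to the sum of the $\min(w_i,n^{-1/2})$, and use (22). W.o.p. on $\mathcal B$, the sum of $-\ln(1-w_i)$ over these arrivals is $(1+o(1))\Lambda+o(1)$. Since $E$ is independent of $\mathcal G$, (23) follows.

Finally, let $H'$ be a copy of $H$ started at time 0 from $\bar X_{-T_0}$ and driven by the same randomness. Define $\Lambda'$ from $H'$ as $\Lambda$ was defined from $H$. W.o.p. $|H'_t-H_t|\le2n^{-\kappa}$ for all $t\ge0$, so $e^{-\Lambda'}=e^{-\Lambda}+o(1)$ by (10).

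Given $\mathcal F_{-T_0}$, the variables $\Lambda'$ and $M_0$ are independent. By Lemma 5.1(c), w.o.p. $\mathbf{Pr}(M_0<k\mid\mathcal F_{-T_0})=e^{-\zeta_0}+o(1)$. So the right side of (23) is $\mathbf Ee^{-\zeta_0-\Lambda}+o(1)$, as required.

6.2. *The case $\varepsilon<n^{-1-\kappa}$.* W.o.p. $\bar X\le M\le\bar X+R$. By Lemma 2.2(b) and (9), w.o.p. $\mu_k(\Theta)>\ln^4n$ if $H\ge k-1$, and $\mu_k(\Theta)\le n^{-K-1}$ if $H\le k-R$. Since $\lambda^{-nR}\to1$, (16) shows that both sides of (a) equal $(1+o(1))\lambda^{nk}+O(n^{-K})$.

For (b), let $r=\lceil n^{-\kappa/2}/\varepsilon\rceil\ge nR$, and let $N$ be either $n\bar X$ or $nH$. Let $Q$ be a stationary $M/M/1$ queue driven by the same arrival and potential departure times, so that $\mathbf{Pr}(Q\ge i)=\lambda^i$. By (16), the quantile coupling gives $Q_0\le N_0\le Q_0+r$.

The difference $N-Q$ stays nonnegative, and increases only when a potential departure fails to reduce $N$. W.o.p. this happens during $[0,\tau]$ only when $N\le nR$, by Lemma 2.1 or Lemma 2.2(a). Hence w.o.p. $Q\le N\le Q+r$ throughout $[0,\tau]$. Also, by (4), w.o.p. $H$ moves by at most 1 in any unit of time.

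Put $Q^*=\max_{0\le t\le\tau}Q_t$. It follows that, up to $o(1)$, both sides of (b) lie between $\mathbf{Pr}(Q^*<nk-2r)$ and $\mathbf{Pr}(Q^*<nk)$. It remains to show that $\mathbf{Pr}(q\le Q^*<q+2r)=o(1)$ uniformly in $q$.

Let $\eta=\varepsilon r=o(1)$ and $\tau_0=\eta/(n\varepsilon^2)$. In time $t$, the number of arrivals minus the number of potential departures has mean $-n\varepsilon t$ and variance $(1+\lambda)nt$. If $\tau\le\tau_0$, then $Q^*-Q_0=o(1/\varepsilon)$ in probability. As $Q_0$ has atoms of size at most $\varepsilon$, the claim follows.

If $\tau>\tau_0$, put $s=\sqrt\eta\,\tau_0$. Over time $s$ the standard deviation has order $\eta^{3/4}/\varepsilon$, which dominates both $r$ and the mean. By the invariance principle, once $Q\ge q$, it reaches $q+2r$ within time $s$ with probability $1-o(1)$. By stationarity, the probability that $Q$ first reaches $[q+2r,\infty)$ during $(t,t+s]$ is nonincreasing in $t$. For $t=\tau$ it is therefore at most $s/\tau\le\sqrt\eta$. This proves the claim, and Theorem 1.1. $\square$

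**7. Closed formulas: proofs of Theorems 1.2 and 1.3.** In Sections 7.1 and 7.2 we assume that $n\varepsilon/\ln^2n\to\infty$, and we write $m=m(\lambda)$ and $\mu_k=\mu_k(\lambda)$.

7.1. *Very long queues are solitary.* The following lemma takes us beyond polynomial scales.

LEMMA 7.1. *There is a constant $r_0\ge10$ such that, for large $n$ and all $r\ge r_0$,*

$$\mathbf{Pr}(\ell_{m+r}\ge2)\le\rho^{3r/2}.$$

PROOF. We first find a constant $s_0$ such that, for every fixed $A$ and large $n$,

$$\mathbf{Pr}(u_{m+s}>2n^{-\gamma})\le n^{-As}\qquad\text{for all }s\ge s_0.\tag{24}$$

By (14) and Lemma 4.1, $|\bar X-h(\lambda)|\le2$ w.o.p. So by Lemmas 2.2 and 3.3, the probability in (24) is negligible for a suitable $s_0$. This proves (24) for $s\le C_1\ln n$, for any constant $C_1$.

For larger $s$, put $j=\lceil\ln^2n\rceil$. If $u_{m+s}>2n^{-\gamma}$, then $X_{(j)}\ge s$. So either $X_{(j)}-X_{(n+1-j)}\ge s/2$ or $\bar X\ge s/3$. If $C_1$ is large, the first event has probability at most $e^{-\alpha sj/4}$, by Lemma 2.1.

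For the second event, let $N=n\bar X$ and note that $N\le jM+nX_{(j)}$. Suppose that $N>i$ and at least $j$ queues are empty. Then either $X_{(j)}-X_{(n+1-j)}\ge i/(2n)$ or the spread is at least $i/(2j)$. By Lemma 2.1 this has probability at most $2e^{-\alpha ji/(4n)}$ for $i\ge i_0=\lceil C_2n\ln n\rceil$, with $C_2$ a suitable constant. So (15) gives

$$p_{i+1}\le\lambda p_i+(j/n)p_{i+1}+2e^{-\alpha ji/(4n)}\qquad(i\ge i_0).$$

Since $\varepsilon\ge3j/n$, we have $\lambda/(1-j/n)\le e^{-2j/n}$. Induction gives $p_i\le ne^{-\alpha j(i-i_0)/(4n)}$. Thus $\mathbf{Pr}(\bar X\ge s/3)\le e^{-csj}$ for $s\ge C_1\ln n$, if $C_1$ is large. This proves (24).

Next fix a level $k$ and a number $L$ with $a=d\rho L^{d-1}\le1/4$. Let $D=\lceil4dr\varepsilon^{-1}\ln n\rceil$, and run the process for time $8D$. By (6), $M_0\le D$ except with probability $n^{1-4dr}$. While $\ell_k\le L$, the excesses of the queue lengths over $k$ are dominated by independent $M/M/1$ queues with arrival rate $a$, started at $D$.

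By (8), all of these queues have emptied at some time up to $8D$, except with probability $n^{1-4dr}$. After emptying they lie below independent stationary copies, each of which has length at least $s$ with probability $a^s$. Using (7), we obtain for all positive integers $s,j$ that

$$\mathbf{Pr}(\ell_{k+s}\ge j)\le Crn^3\,\mathbf{Pr}(\ell_k>L)+2n^{1-4dr}+(na^s)^j.\tag{25}$$

We apply (25) twice, with $r_0$ large. Put $s=\lfloor r/10\rfloor$. First take $k=m+s$ and $L=2n^{1-\gamma}$, so that $a\le n^{-\gamma/2}$. By (24), for a large constant $j_0$,

$$\mathbf{Pr}(\ell_{m+2s}\ge j_0)\le2n^{-3dr}.$$

Then take $k=m+2s$, $L=j_0$ and $j=2$, with $r-2s\ge0.8r$ in place of $s$. Now $a\le C\rho$, so

$$\mathbf{Pr}(\ell_{m+r}\ge2)\le Crn^{3-3dr}+n^2(C\rho)^{1.6r}\le\rho^{3r/2}.\qquad\square$$

7.2. *Proof of Theorem 1.2.* First let $k\le m+r_0$, so that $\mu_k\ge n^{-C}$ by (9). By (14), $|H-h(\lambda)|\le1$ w.o.p. On this event $|H-h(\lambda)|\ln n$ has Gaussian tails with variance parameter $o(1)$. So Lemma 2.2(b) gives

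$$\mathbf E|\mu_k(\Theta)-\mu_k|=o(\mu_k).\tag{26}$$

Both parts now follow from Theorem 1.1, with $K$ so large that $n^K\mu_k\to\infty$. (For $\tau>n^K$ both sides of (b) are $o(1)$, by monotonicity in $\tau$.) In the same way, (6) and Lemma 5.1(b) give $\mathbf E\ell_k=(1+o(1))\mu_k$.

For $k=m+r$ with $r\ge r_0$, Lemma 7.1 and (9) give

$$n^d\,\mathbf{Pr}(\ell_k\ge2)\le n^d\rho^{r/2-1}\mu_k,\qquad\text{and}\qquad\sum_{r\ge r_0}n^d\rho^{r/2-1}=o(1).$$

By (6), $\mathbf E\ell_{k+1}=\rho\,\mathbf E\ell_k+O(\rho n^d\,\mathbf{Pr}(\ell_k\ge2))$, while $\mu_{k+1}=\rho\mu_k$. Summing the errors, $\mathbf E\ell_k=(1+o(1))\mu_k$ uniformly in all $k$. Since $0\le\mathbf E\ell_k-\mathbf{Pr}(M\ge k)\le n\mathbf{Pr}(\ell_k\ge2)$, part (a) follows.

It remains to prove (b) for $k>m+r_0$. Here $\mu_k=o(1)$ and $\mathbf{Pr}(M_0\ge k)=o(1)$. By monotonicity in $\tau$, we may assume that $\tau\mu_k$ lies in a compact subset of $(0,\infty)$. Define

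$$\Lambda_j=\int_0^\tau\rho\,\ell_{j-1}(X_t)^d\,dt,\qquad Y_j=\Lambda_j/(\tau\mu_j).$$

Thus $\Lambda_k$ is the compensator, at time $\tau$, of the arrivals in positions at least $k$. The value of this compensator at the first such arrival is a unit exponential variable. So it suffices to show that $Y_k\to1$ in probability. As $\mathbf EY_k\to1$, it is enough that $\mathbf E(1-Y_k)^+\to0$.

We have $\tau\mu_{m+1}\ge n$. Divide $[0,\tau]$ into equal intervals of length between $n/\mu_{m+1}$ and $2n/\mu_{m+1}$. These lengths are polynomial in $n$. Applying (22) and (26) on each interval gives $\mathbf E(1-Y_{m+1})^+=o(1)$.

For $m<j<k$, let $S_j=\sum_{i\ge j}\ell_i$, which has mean at most $2\mu_j$. The variable

$$S_j(X_\tau)-S_j(X_0)-\Lambda_j+\int_0^\tau\ell_j(X_t)\,dt$$

is the value of a martingale started at 0, and has variance $2\tau\mathbf E\ell_j$. Also $\Lambda_{j+1}\ge\rho\int_0^\tau\ell_j(X_t)\,dt$. Hence

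$$\mathbf E(Y_j-Y_{j+1})^+\le C(\tau\mu_j)^{-1/2}+2/\tau.$$

Now $\tau\ge\tau\mu_j\ge c\rho^{j-k}$, so these bounds sum over $j$ to $O(\sqrt\rho)$. Therefore $\mathbf E(1-Y_k)^+\to0$. $\square$

7.3. *Proof of Theorem 1.3.* For $k>m(\theta)$ both $\mu_k(\theta)$ and $\nu_k(\theta)$ are $o(1)$. So Theorem 1.1 gives

$$\mathbf{Pr}(M<k)=\mathbf Ee^{-\nu_k(\Theta)}+o(1).$$

Passing to subsequences, we may assume that $\varepsilon\to0$, since otherwise $\sigma\to0$ and Theorem 1.2 applies.

The sum $\sum_k\omega g_ke^{-\omega g_k}$ in the proof of Lemma 2.2 is Lipschitz in $\ln\omega$. Hence $h'(\theta)\sim h'(\lambda)$ when $1-\theta\sim\varepsilon$. For $z=h(\lambda)+o(1)$ it follows that

$$\ln(\vartheta(z)/\lambda)\sim(z-h(\lambda))/h'(\lambda).$$

Insert this in (3), and use (14) for tightness. We find that $\chi_n=(H-h(\lambda))\sqrt{n/h'(\lambda)}$ converges in law to $\chi$. Writing $\nu=\nu_k(\lambda)$, we also obtain

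$$\ln\nu_k(\Theta)=\ln\nu+g_k\ln(\Theta/\lambda)=\ln\nu+(1+o(1))\Big(1-\frac{\ln\nu}{\ln n}\Big)\sigma\chi_n,$$

where the $o(1)$ term tends to 0 in probability.

If $\ln\nu=o(\ln n)$, this gives the stated formula, whether or not $\sigma$ is bounded, because $\chi$ has a continuous distribution. If $|\ln\nu|\ge c\ln n$, both sides have the same limit 0 or 1, because $\sigma=o(\ln n)$.

For the last assertion, fix $A$ and $\nu>0$. Since $g_{k+1}/g_k\le d+1$, we can choose $k$ and $\lambda$ with $\nu_k(\lambda)=\nu$ and $A\le n\varepsilon/\ln^2n\le2dA$. Then $\sigma$ lies between positive constants that do not depend on $\nu$. As $\nu\to0$,

$$\frac{1-\mathbf E\exp(-\nu e^{\sigma\chi})}{1-e^{-\nu}}\to e^{\sigma^2/2}>1.$$

So for a small fixed $\nu$, part (a) of Theorem 1.2 fails, and part (b) fails at $\tau=0$. $\square$

**8. Concluding remarks.** For fixed $d$, we have found the asymptotic law of the maximum queue length at every load bounded away from 0, both at one time and over polynomial times. When $n(1-\lambda)/\ln^2n\to\infty$ the law has a closed form, valid at all levels and on all time scales.

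One range is not covered. When $n(1-\lambda)=O(\ln^2n)$, Theorem 1.1 does not describe superpolynomially small probabilities or superpolynomially long times. In that range two mechanisms compete. One queue can grow alone, at a cost of $\lambda n^{1-d}$ per level, or all queues can rise together, at a cost of $\lambda^n$ per level by (15). The two costs agree near $n(1-\lambda)=(d-1)\ln n$. We have also not treated growing $d$, or the law of $\min_{0\le t\le\tau}M_t$.
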